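\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title{On Hilbert's irreducibility theorem for abelian varieties:\\ a short proof}
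\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic zero, and let $\Omega\subset A(k)$ be a Zariski-dense subgroup. Corvaja, Demeio, Javanpeykar, Lombardo and Zannier proved that a ramified cover of $A$ has no rational points above some finite index coset of $\Omega$, and that the fibres above this coset can be taken integral if the cover has no non-trivial \'etale subcovers.

We give a short proof of both statements. Restricting the cover to one translate of an abelian subvariety reduces the problem at once to a cyclic group. The proof needs no product theorem, no specialization to number fields, and no uniformity in $\ell$ in Kummer theory.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{Keywords.} Hilbert's irreducibility theorem, abelian varieties, ramified covers, Kummer theory.}
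\footnotetext{\textit{2020 Mathematics Subject Classification.} 14G05, 11G10, 12E25, 14K15.}}

\section{Introduction}

Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic zero. By a \emph{cover} of $A$ we mean a finite surjective morphism $Y\to A$ with $Y$ normal and integral, and we call it \emph{ramified} if it is not \'etale. This paper is concerned with the points of $A(k)$ which do not lift to a given ramified cover.

Lang's conjectures predict that the rational points of such a cover are never Zariski-dense. If $A(k)$ is dense, there should therefore be many points which do not lift, just as Hilbert's irreducibility theorem provides for covers of projective space. \'Etale covers have to be left out, since $A(k)$ is a finite union of cosets of $2A(k)$. The resulting notion was isolated in \cite{CZ}.

\begin{definition}[Corvaja--Zannier]
A smooth proper variety $V$ over $k$ has the \emph{weak-Hilbert property} if, whenever finitely many ramified covers of $V$ are given, the points of $V(k)$ which lift to a $k$-point on none of them are Zariski-dense.
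\end{definition}

Corvaja, Demeio, Javanpeykar, Lombardo and Zannier established this property for abelian varieties, in the following two precise forms \cite[Theorems 1.3 and 1.4]{CDJLZ}. In all three theorems below, $k$ is a finitely generated field of characteristic zero, $A$ is an abelian variety over $k$, and $\Omega\subset A(k)$ is a Zariski-dense subgroup.

\begin{theorem}\label{thm:ramified}
Given ramified covers $Y_1,\ldots,Y_n$ of $A$, some finite index coset $C$ of $\Omega$ satisfies $Y_{i,c}(k)=\emptyset$ for all $c\in C$ and all $i$. Hence an abelian variety over $k$ with a dense set of $k$-points has the weak-Hilbert property.
\end{theorem}

We say that a cover of $A$ has \emph{no non-trivial \'etale subcovers} if it does not factor through an \'etale cover of $A$ of degree greater than one.

\begin{theorem}\label{thm:integral}
Given covers $Y_1,\ldots,Y_n$ of $A$ with no non-trivial \'etale subcovers, some finite index coset $C$ of $\Omega$ is such that the fibre $Y_{i,c}$ is an integral scheme for all $c\in C$ and all $i$.
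\end{theorem}

Our purpose is to give a short proof of these theorems. We obtain both from a single statement about Galois covers.

\begin{theorem}\label{thm:galois}
Let $\pi:X\to A$ be a Galois cover with group $G$, and let $N\subset G$ be the normal subgroup generated by the elements which have a fixed point in $X(\kbar)$. Then there is a finite index coset $C$ of $\Omega$ such that, for every $c\in C$, the cover $\pi$ is \'etale over $c$ and the decomposition groups of $c$ contain $N$.
\end{theorem}

Zannier \cite[Theorem 2]{Zannier} had earlier treated cyclic subgroups of a power of a non-CM elliptic curve; see \cite{FJ} for a survey of the subject. The basic mechanism is his, and it underlies both \cite{CDJLZ} and the present paper. One first finds a torsion point whose fibre has the desired Galois-theoretic behaviour. One then finds a prime which detects this behaviour, and modulo which the torsion point is congruent to a point of $\Omega$.

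In \cite{CDJLZ} this is carried out for cyclic $\Omega$ over a number field, by means of a bound in Kummer theory which is uniform in the level and a formula of Pink \cite{Pink04}. General subgroups are reached through a product theorem for pairs $(A,\Omega)$. That theorem rests on a comparison of several variants of the Hilbert property and on a structure result for vertically ramified covers (\cite[Lemma 2.17]{CDJLZ}; see \cite[\S2]{Xu} for a pointer to its later correction). General fields are reached through specialization theorems of Serre and Masser. We replace these steps by three observations.

First, for a Galois cover, the absence of \'etale subcovers means that the group is generated by elements with fixed points. An automorphism preserves every connected component on which it has a fixed point, and this remark proves all the connectedness statements we need.

Second, although $\Omega$ need not contain a dense cyclic subgroup, it does contain a cyclic subgroup whose closure is an abelian subvariety $B$ stabilizing no component of the branch divisor. Every translate of $B$ then meets every such component, so the generators keep their fixed points when the cover is restricted to a general translate of $B$ (Proposition \ref{prop:restriction}). This takes the place of the product theorem.

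Third, the failure of surjectivity in Kummer theory at a prime $\ell\nmid\#G$ can be absorbed by raising a Frobenius element to a large power of $\ell$, which may be chosen so as not to change its image in $G$ (Proposition \ref{prop:order}). It is therefore enough to know that the $\ell$-adic Kummer image is open for each $\ell$ separately. This has a brief proof over any finitely generated field, so that we never specialize to a number field.

\begin{remark}[About the inputs]
We use no result of \cite{CDJLZ}. The theorems we quote are listed in Section \ref{ssec:quoted}. The deepest is Faltings's theorem on Tate modules, on which the proof in \cite{CDJLZ} also depends.
\end{remark}

\subsection*{Outline of paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:restriction} contains the geometric step, namely the restriction to a translate. In Section \ref{sec:arithmetic} we construct the torsion point and the prime. These are combined in Section \ref{sec:main} to prove the three theorems above.

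\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $k$ is a finitely generated field of characteristic zero and $A$ is an abelian variety over $k$. Algebraic extensions $K$ of $k$ are taken inside a fixed algebraic closure $\kbar$, and $\Gamma_K=\Gal(\kbar/K)$. We write $A[n]$ for the $n$-torsion of $A(\kbar)$, $T_\ell A$ for the Tate module, and $V_\ell A=T_\ell A\otimes\Q_\ell$.

A \emph{finite index coset} is a coset of a subgroup of finite index. As $A$ is irreducible, a finite index coset of a Zariski-dense subgroup is Zariski-dense. A point $P\in A(k)$ is \emph{non-degenerate} if $\Z P$ is Zariski-dense in $A$. This is unaffected by extending $k$.

\subsection{Galois covers and their fibres}
A \emph{$G$-cover} is a cover $\pi:X\to A$ such that $k(X)/k(A)$ is Galois with group $G$. Then $G$ acts on $X$ on the right, transitively on each geometric fibre of $\pi$, and the intermediate covers are the quotients $X/H$ by the subgroups $H\subset G$. The morphism $\pi$ is \'etale at a geometric point if and only if that point has trivial stabilizer \cite[Expos\'e V, \S2]{SGA1}. We always denote by $U\subset A$ the largest open subset over which $\pi$ is \'etale. It is dense, and $\pi^{-1}(U)\to U$ is a $G$-torsor.

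Let $K/k$ be finite, let $a\in U(K)$, and let $x\in X(\kbar)$ lie above $a$. The rule
\[
\sigma(x)=x\cdot\delta_x(\sigma)
\]
defines a homomorphism $\delta_x:\Gamma_K\to G$. Its image is a \emph{decomposition group} of $a$ over $K$; changing $x$ replaces it by a conjugate. The fibre of $X/H$ over $a$ is the finite \'etale $K$-scheme corresponding to the set $G/H$, on which $\Gamma_K$ acts by left multiplication through $\delta_x$.

\begin{definition}
A $G$-cover $X\to A$ satisfies (FP), for \emph{fixed points}, if $X$ is geometrically integral and $G$ is generated by elements which have a fixed point in $X(\kbar)$.
\end{definition}

\subsection{Reduction}
A \emph{model} of $k$ is a normal finitely generated $\Z$-algebra $R$ with fraction field $k$. By a \emph{prime} $v$ of $R$ we mean a maximal ideal; its residue field $\F_v$ is finite. With $v$ we always choose a maximal ideal above it in the integral closure of $R$ in $\kbar$, and we let $\cO$ be the local ring there. It has fraction field $\kbar$ and residue field $\overline{\F}_v$. A \emph{Frobenius element} at $v$ is an element of $\Gamma_k$ which preserves such a ring $\cO$ and induces $t\mapsto t^{\#\F_v}$ on $\overline{\F}_v$. We write $\overline{a}$ for the reduction of an $\cO$-point $a$.

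After inverting an element of $R$, we can \emph{spread out} a given $G$-cover: $A$ extends to an abelian scheme $\cA$ over $R$, the cover extends to a finite $\cA$-scheme $\cX$ with an action of $G$, and $U$ extends to an open subscheme $\cU\subset\cA$ over which $\cX$ is a $G$-torsor.

Since $\cO$ is integrally closed in the algebraically closed field $\kbar$, every finite \'etale $\cO$-scheme is a disjoint union of sections. This gives the following two facts about geometric points.
\begin{enumerate}[(R1)]
\item If $a\in\cA(R)$ and $n$ is invertible in $\F_v$, then reduction is a bijection $[n]^{-1}(a)\to[n]^{-1}(\overline{a})$.
\item If $a\in\cA(\cO)$ and $\overline{a}\in\cU$, then $a\in U(\kbar)$ and reduction is a $G$-equivariant bijection $\pi^{-1}(a)\to\pi^{-1}(\overline{a})$.
\end{enumerate}
Reduction carries the action of a Frobenius element to that of the Frobenius of $\F_v$.

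\subsection{Quoted results}\label{ssec:quoted}
Besides basic facts on schemes, abelian varieties and $\ell$-adic Lie groups, we use the following theorems.
\begin{itemize}
\item (Mordell--Weil--Lang--N\'eron \cite{LN}.) The group $A(k)$ is finitely generated. In particular, so is $\Omega$.
\item (Faltings \cite{Faltings}.) The $\Gamma_k$-module $V_\ell A$ is semisimple, and $\End_k(A)\otimes\Q_\ell=\End_{\Gamma_k}(V_\ell A)$.
\item (Chebotarev; see \cite[\S2.7]{Serre65} or \cite[Theorem B.9]{Pink97}.) For every model $R$ of $k$, the Frobenius elements at the primes of $R$ are dense in $\Gamma_k$.
\item (Weil; see \cite[\S21]{Mumford}.) For an abelian variety over $\F_q$ and $\ell\nmid q$, the eigenvalues of Frobenius on $V_\ell$ are algebraic numbers all of whose complex absolute values equal $\sqrt q$.
\item (Lang--Weil \cite{LW}.) A geometrically irreducible variety over $\F_q$ has an $\F_{q^n}$-point for every sufficiently large $n$.
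\item (Purity \cite[Th\'eor\`eme X.3.1]{SGA1} and Serre--Lang \cite[\S18]{Mumford}.) A cover of $A_{\kbar}$ which is unramified in codimension one is \'etale. An \'etale cover of $A_{\kbar}$ is an isogeny of abelian varieties, for any choice of origin above $0$.
\item (Jordan.) A subgroup of a finite group which meets every conjugacy class is the whole group.
\end{itemize}

\section{Restricting a cover to a translate}\label{sec:restriction}

In this section we show that (FP) is preserved by restriction to the Zariski closure of a suitable arithmetic progression in $\Omega$. This is a statement of Bertini type; for a result in a similar spirit on covers of tori, see \cite[Theorem 3]{Zannier}.

\begin{proposition}\label{prop:restriction}
Let $\pi:X\to A$ be a $G$-cover satisfying (FP), and let $\Omega\subset A(k)$ be a Zariski-dense subgroup. There exist $P,Q\in\Omega$ such that the Zariski closure $B$ of $\Z P$ is an abelian subvariety of $A$ and
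\[
Z:=\pi^{-1}(Q+B)\longrightarrow B,\qquad x\longmapsto\pi(x)-Q,
\]
is a $G$-cover satisfying (FP).
\end{proposition}

\begin{proof}
Let $G_0$ be the normal subgroup of $G$ generated by the elements which fix some prime divisor of $X_{\kbar}$ pointwise, that is, by the inertia groups of the prime divisors. The cover $X_{\kbar}/G_0\to A_{\kbar}$ is unramified in codimension one, hence \'etale by purity. Thus $G/G_0$ acts freely on $X_{\kbar}/G_0$, so that $G_0$ contains every element with a fixed point. By (FP) we have $G_0=G$. Choose generators $g_1,\ldots,g_s$ of $G$ and prime divisors $E_1,\ldots,E_s$ of $X_{\kbar}$ such that $g_j$ fixes $E_j$ pointwise. Let $\Sigma_j\subsetneq A(\kbar)$ be the closed subgroup of translations preserving the prime divisor $D_j=\pi(E_j)$.

We now choose $P$. Let $e\geq1$ kill the torsion of each of the finitely generated groups $\Omega/(\Omega\cap\Sigma_j)$. Since $e\Omega$ is dense, there is $P\in\Omega$ with $eP\notin\bigcup_j\Sigma_j$. Then no positive multiple of $P$ lies in any $\Sigma_j$. Replacing $P$ by such a multiple, we may assume that the closure $B$ of $\Z P$ is an abelian subvariety. As $P\notin\Sigma_j$, the irreducible closed set $D_j+B$ strictly contains the divisor $D_j$, and so equals $A_{\kbar}$. In other words, the morphism $f:X\to A/B$ maps each $E_j$ onto $(A/B)_{\kbar}$.

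Next, we show that the fibres of $f_{\kbar}$ are connected. Let $X_{\kbar}\to S\to(A/B)_{\kbar}$ be the Stein factorization. Since $S$ is irreducible of dimension $\dim A/B$, each $E_j$ maps onto $S$. Hence, for $a\in A(\kbar)$, every connected component of $\pi^{-1}(a+B)$ meets every $E_j$. It is therefore preserved by every $g_j$, and so by $G$. As $G$ is transitive on the fibres of $\pi$, the images of these components are pairwise disjoint closed sets covering $a+B$. Since $a+B$ is connected, there is only one component.

Finally, we choose $Q$. The generic fibre of $f$ is normal, hence geometrically normal, as the characteristic is zero. So the fibres of $f$ over a dense open subset of $A/B$ are geometrically normal \cite[9.9.5]{EGA}. By density, some $Q\in\Omega\cap U$ maps into this subset. The scheme $Z=\pi^{-1}(Q+B)$ is then geometrically normal and geometrically connected, hence geometrically integral. It is finite and surjective over $B$, and is a $G$-torsor over the non-empty open set $(U-Q)\cap B$, so that $Z\to B$ is a $G$-cover. It satisfies (FP) because $Z_{\kbar}$ meets each $E_j$.
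\end{proof}

\begin{remark}
One cannot always take $B=A$. If $P_0$ is a point of infinite order on an elliptic curve $E$, then $\Z P_0\times\Z P_0$ is dense in $E\times E$ but contains no non-degenerate point.
\end{remark}

\section{Torsion points and non-degenerate points}\label{sec:arithmetic}

This section contains the two arithmetic steps. The first produces a torsion point of order $m$ prime to $\#G$. The second produces a prime modulo which a non-degenerate point has order prime to $m$.

\subsection{A torsion point with prescribed Frobenius}

The following lemma is a variant of \cite[Lemma 6.3]{CDJLZ}. As there, the order of the point is controlled by pulling back along an isogeny; here we work at a single prime and use the Lang isogeny.

\begin{lemma}\label{lem:torsion}
Let $\pi:X\to A$ be a $G$-cover satisfying (FP), and let $g\in G$. There exist a torsion point $\zeta\in U(\kbar)$ of order prime to $\#G$ and a point $x\in X(\kbar)$ above $\zeta$ such that $g\in\delta_x(\Gamma_{k(\zeta)})$.
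\end{lemma}

\begin{proof}
Spread out the cover, and choose a prime $v$ such that $\cU_v$ is non-empty and $\cX_v$ is geometrically integral and normal \cite[9.7.7 and 9.9.5]{EGA}. The fixed locus in $\cX$ of an element of $G$ is proper over $R$, so it meets $\cX_v$ if it meets $X$. Thus $G$ is generated by elements with a fixed point in $\cX_v(\overline{\F}_v)$.

Put $q=\#\F_v$ and let $F$ denote the $q$-power Frobenius. The isogeny $\lambda=F-1$ of $\cA_v$ is \'etale, with kernel $\cA_v(\F_q)$. Consider the fibre product
\[
X'=\{(\xi,y)\in\cX_v\times\cA_v : \pi(\xi)=\lambda(y)\},
\]
on which $G$ acts through $\xi$. We claim that $X'$ is geometrically irreducible. It is finite \'etale over $\cX_v$, so each of its geometric connected components is irreducible and maps onto $\cX_v$. An element of $G$ which fixes a point $\xi$ fixes all the points $(\xi,y)$, and so preserves every component. Hence $G$ preserves every component. On the other hand, every component maps onto the second factor $\cA_v$, for dimension reasons, and $G$ is transitive on the fibre of $X'$ over any $y\in\lambda^{-1}(\cU_v)$. Every component therefore contains this fibre, which proves the claim.

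Let $d=q\cdot\#G$, and choose $r\geq1$ such that all geometric points of $\Ker(d\lambda)$ are defined over $\F_{q^r}$. Twist the open subset of $X'$ lying above $\cU_v$ by $g$; that is, take its $\F_q$-form on whose geometric points Frobenius acts by $(\xi,y)\mapsto(F(\xi)\cdot g^{-1},F(y))$. By Lang--Weil, this twist has an $\F_{q^n}$-point for some $n\equiv1\pmod{r\cdot\#G}$. As $g^n=g$, we obtain $(\xi,y)$ with
\[
F^n(\xi)=\xi\cdot g,\qquad y\in\cA_v(\F_{q^n}),\qquad z:=\pi(\xi)=\lambda(y)\in\cU_v(\F_{q^n}).
\]
A point of $\cA_v(\F_{q^n})$ killed by $d\lambda$ is defined over $\F_{q^n}\cap\F_{q^r}=\F_q$, so it is killed by $\lambda$. Thus the finite group $\lambda(\cA_v(\F_{q^n}))$ has no $d$-torsion, and the order $m$ of $z$ is prime to $d$.

By (R1), $z$ lifts to a point $\zeta\in A[m]$. By (R2), $\zeta$ lies in $U$ and $\xi$ lifts to a point $x$ above $\zeta$. If $\phi$ is a Frobenius element at $v$, the uniqueness of these lifts gives $\phi^n(\zeta)=\zeta$ and $\phi^n(x)=x\cdot g$.
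\end{proof}

\subsection{Kummer theory}

Let $P\in A(k)$, let $m\geq1$, and put $T=\varprojlim_jA[m^j]=\prod_{\ell\mid m}T_\ell A$. A \emph{division sequence} of $P$ is a sequence $(P_j)_{j\geq0}$ in $A(\kbar)$ with $P_0=P$ and $mP_{j+1}=P_j$. It defines a continuous cocycle
\[
\kappa:\Gamma_k\to T,\qquad\kappa(\sigma)=(\sigma P_j-P_j)_j.
\]
The restriction of $\kappa$ to $\Delta=\Gamma_{k(A[m^\infty])}$ is a homomorphism which does not depend on the sequence.

The next statement is known. It belongs to the theory of Bashmakov and Ribet \cite{Ribet}; for finitely generated fields see also \cite{Nienhaus}. We include a proof, in which the use of Frobenius eigenvalues follows an idea of Serre \cite{Serre71}.

\begin{lemma}\label{lem:kummer}
If $P$ is non-degenerate, then $\kappa(\Delta)\supset m^aT$ for some $a\geq0$.
\end{lemma}

\begin{proof}
We may replace $k$ by $k(A[m])$. For a prime $\ell\mid m$, let $\kappa_\ell$ be the $\ell$-component of $\kappa$ and let $\Delta_\ell=\Gamma_{k(A[\ell^\infty])}$. Since $\Gamma_k$ acts on $T_pA$ through a pro-$p$ group for each prime $p\mid m$, the order of $\Delta_\ell/\Delta$ is prime to $\ell$. Hence $\kappa_\ell(\Delta)=\kappa_\ell(\Delta_\ell)$. A closed subgroup of $T$ is the product of its projections to the $T_\ell A$. It thus suffices to show that the $\Q_\ell$-span $W$ of $\kappa_\ell(\Delta_\ell)$ is all of $V=V_\ell A$.

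Let $\rho:\Gamma_k\to\GL(V)$ be the Galois action. Let $\phi$ be a Frobenius element at a prime of good reduction, with residue field $\F_q$ and $\ell\nmid q$. By Weil's theorem $\rho(\phi)-1$ is invertible. Subtracting a coboundary from $\kappa_\ell$, we therefore obtain a cocycle $\kappa':\Gamma_k\to V$ with $\kappa'(\phi)=0$ and $\kappa'=\kappa_\ell$ on $\Delta_\ell$. The image $\cG$ of
\[
(\kappa',\rho):\Gamma_k\to V\rtimes\GL(V)
\]
is compact, so it is an $\ell$-adic Lie subgroup, with Lie algebra $\mathfrak g\subset V\oplus\End(V)$. Its normal subgroup $\cG\cap V$ equals $\kappa_\ell(\Delta_\ell)$. Hence $W$ is $\Gamma_k$-stable and $\mathfrak g\cap V=W$.

Conjugation by $(0,\rho(\phi))\in\cG$ preserves $\mathfrak g$, $V$ and $\End(V)$. Its eigenvalues have absolute value $\sqrt q$ on $V$ and $1$ on $\End(V)$. Therefore $\mathfrak g=W\oplus(\mathfrak g\cap\End(V))$, which is contained in the Lie algebra of $W\rtimes\rho(\Gamma_k)$. So an open subgroup of $\cG$ lies in $W\rtimes\rho(\Gamma_k)$; that is, $\kappa'(\Gamma_K)\subset W$ for some finite extension $K/k$.

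By Faltings's theorem, some $u\in\End_k(A)\otimes\Q_\ell$ acts on $V$ with kernel $W$. Consider the maps
\[
\End_k(A)\otimes\Q_\ell\longrightarrow A(K)\otimes\Q_\ell\longrightarrow H^1(\Gamma_K,V).
\]
The first is induced by evaluation at $P$, and is injective because $P$ is non-degenerate. The second is induced by the Kummer injections $A(K)/\ell^jA(K)\to H^1(\Gamma_K,A[\ell^j])$, and is injective because $A(K)$ is finitely generated. The image of $u$ is the class of $u\circ\kappa'|_{\Gamma_K}=0$. Hence $u=0$ and $W=V$.
\end{proof}

\subsection{The order of the reductions of a non-degenerate point}

When $L=k$ is a number field, the following proposition is due to Perucca \cite{Perucca}; see also the earlier work of Khare--Prasad \cite{KP} and Pink \cite{Pink04}. The device of applying such a result to the translate of a point by a torsion point, which we use in Section \ref{sec:main}, also appears in \cite{KP, Perucca}. We need in addition to prescribe the Frobenius in a finite extension, as in \cite[Proposition 6.12]{CDJLZ}, but with no lower bound on the primes dividing $m$.

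\begin{proposition}\label{prop:order}
Let $R$ be a model of $k$ over which $A$ extends to an abelian scheme $\cA$, and let $P\in\cA(R)$ be non-degenerate. Let $m\geq1$, let $L/k$ be a finite Galois extension of degree prime to $m$, and let $\gamma\in\Gal(L/k)$. There exist a prime $w$ of $R$ and a Frobenius element $\psi$ at $w$ such that $\psi|_L=\gamma$ and the order of $\overline P\in\cA(\F_w)$ is prime to $m$.
\end{proposition}

\begin{proof}
We may invert $m$ in $R$. Let $a$ be given by Lemma \ref{lem:kummer} applied over $L$. By Chebotarev's theorem, there is a Frobenius element $\phi$ at a prime of $R$ with $\phi|_L=\gamma$. Put $\sigma=\phi^{m^i}$, where $m^i\equiv1\pmod{[L:k]}$ and $i$ is so large that the permutation induced by $\sigma$ on the finite set $[m^a]^{-1}(P)$ has order $e$ prime to $m$. Then $\sigma|_L=\gamma$. By (R1), the points of $A[m^\infty]$ fixed by $\sigma$ inject into the group of points of $\cA$ over a finite field. They are therefore all killed by $m^b$, for some $b\geq0$.

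Choose $y\in A(\kbar)$ with $m^ay=P$ and integers $r,s$ with $re+sm^a=1$. The point
\[
P_a:=r\,(y+\sigma y+\cdots+\sigma^{e-1}y)+sP
\]
is fixed by $\sigma$ and satisfies $m^aP_a=P$. Extend it to a division sequence $(P_j)$, with cocycle $\kappa$. Then $\kappa(\sigma)$ lies in $\Ker(T\to A[m^a])=m^aT$. By the choice of $a$, there is $\tau\in\Gamma_{L(A[m^\infty])}$ with $\kappa(\tau)=-\kappa(\sigma)$, and so $\kappa(\tau\sigma)=\kappa(\tau)+\tau\kappa(\sigma)=0$. Thus $\tau\sigma$ fixes every $P_j$, and it acts as $\sigma$ on $L$ and on $A[m^\infty]$.

By Chebotarev's theorem again, there is a Frobenius element $\psi$ at a prime $w$ of $R$ which agrees with $\tau\sigma$ on $L$, on $P_b$ and on $A[m^{b+1}]$. In particular $\psi|_L=\gamma$. By (R1), we have $\overline P=m^b\overline{P_b}\in m^b\cA(\F_w)$, and every point of $\cA(\F_w)$ killed by $m^{b+1}$ is killed by $m^b$. The latter means that the finite group $m^b\cA(\F_w)$ has no $m$-torsion. Hence the order of $\overline P$ is prime to $m$.
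\end{proof}

\section{Proof of the theorems}\label{sec:main}

In this section $\Omega$ is a Zariski-dense subgroup of $A(k)$.

\subsection{Covers satisfying (FP)}

\begin{proposition}\label{prop:oneclass}
Let $\pi:X\to A$ be a $G$-cover satisfying (FP), and let $g\in G$. There is a finite index coset $C$ of $\Omega$, contained in $U$, such that every $c\in C$ has a decomposition group containing $g$.
\end{proposition}

\begin{proof}
Let $P$, $Q$, $B$ and $Z\to B$ be as in Proposition \ref{prop:restriction}. The cover $Z\to B$ is \'etale exactly over $(U-Q)\cap B$, since \'etaleness is detected by stabilizers. Applying Lemma \ref{lem:torsion} to it, we obtain a torsion point $\zeta\in B(\kbar)$ of order $m$ prime to $\#G$ and a point $x\in X(\kbar)$ such that, with $K=k(\zeta)$,
\[
a:=Q+\zeta\in U(K),\qquad\pi(x)=a,\qquad g\in\delta_x(\Gamma_K).
\]
Let $L/K$ be the Galois extension cut out by $\delta_x$. Its degree divides $\#G$, so it is prime to $m$. The point $P-\zeta$ is non-degenerate on $B_K$, because its multiples include those of $mP$.

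Choose a model $R$ of $K$ over which the cover $\pi$ and the inclusion $B\subset A$ spread out, and over which $\zeta$ and generators of $\Omega$ extend to sections, with $a\in\cU(R)$. We apply Proposition \ref{prop:order} to the point $P-\zeta$ of $B_K$. This gives a Frobenius element $\psi\in\Gamma_K$ at a prime $w$ of $R$ such that $\psi(x)=x\cdot g$ and the order $e$ of $\overline P-\overline\zeta$ is prime to $m$. Choose an integer $n$ with $n\equiv0\pmod e$ and $n\equiv1\pmod m$. Then $n\overline P=n\overline\zeta=\overline\zeta$. Therefore the set
\[
C=\{c\in\Omega : \overline c=\overline a\text{ in }\cA(\F_w)\}
\]
contains $Q+nP$. As $\cA(\F_w)$ is finite, $C$ is a finite index coset of $\Omega$.

Let $c\in C$. By (R2), $c$ lies in $U$, and there is a unique point $x'$ above $c$ with the same reduction as $x$. The points $\psi(x')$ and $x'\cdot g$ lie above $c$ and have the same reduction, namely that of $\psi(x)=x\cdot g$. They are thus equal, so that $\delta_{x'}(\psi)=g$.
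\end{proof}

\begin{corollary}\label{cor:full}
Let $\pi:X\to A$ be a $G$-cover satisfying (FP). There is a finite index coset of $\Omega$, contained in $U$, all of whose points have decomposition group $G$.
\end{corollary}

\begin{proof}
The coset in Proposition \ref{prop:oneclass} can be found inside any given finite index coset $c_0+\Omega_0$ of $\Omega$: apply the proposition to the dense subgroup $\Omega_0$ and the cover $x\mapsto\pi(x)-c_0$. Doing this successively for all $g\in G$, we obtain a finite index coset on which every decomposition group meets every conjugacy class of $G$. We conclude by Jordan's theorem.
\end{proof}

\subsection{Arbitrary covers}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
If $x\cdot g=x\cdot h$ with $x\in X(\kbar)$, $g\in G$ and $h\in N$, then $gh^{-1}$ fixes $x$, so that $g\in N$. Thus $G/N$ acts freely on $X/N$, and $X/N\to A$ is \'etale.

Let $X_0$ be a connected component of $X_{\kbar}$. The group $\Gamma_k$ permutes the components transitively and commutes with $G$. Hence an element of $G$ with a fixed point has one on $X_0$, and in particular preserves $X_0$. So $N$ acts on $X_0$, and is generated by elements with a fixed point there. The quotient $A'=X_0/N$ is a connected component of $(X/N)_{\kbar}$. By the Serre--Lang theorem, we may regard $\mu:A'\to A_{\kbar}$ as an isogeny. The subgroup $\Omega'=\mu^{-1}(\Omega)$ of $A'(\kbar)$ is finitely generated and Zariski-dense.

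Choose a finite extension $K/k$ over which the component $X_0$, the abelian variety $A'=X_0/N$ and all points of $\Omega'$ are defined. Over $K$, the morphism $X_0\to A'$ is an $N$-cover satisfying (FP). Let $C'\subset\Omega'$ be the coset given by Corollary \ref{cor:full}. Then $C=\mu(C')$ is a finite index coset of $\Omega$. Let $c=\mu(c')$ with $c'\in C'$, and let $x\in X_0(\kbar)$ lie above $c'$. The stabilizer of $x$ in $G$ is contained in $N$, hence trivial, so $c\in U$. Moreover $\delta_x(\Gamma_k)\supset\delta_x(\Gamma_K)=N$. As $N$ is normal, it is contained in every decomposition group of $c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ramified} and \ref{thm:integral}]
Let $X$ be the normalization of $A$ in a finite Galois extension of $k(A)$ containing all the fields $k(Y_i)$, and let $G$ be its group. Write $Y_i=X/H_i$. Let $N$ and $C$ be as in Theorem \ref{thm:galois}. For $c\in C$, the fibre $Y_{i,c}$ is the \'etale $k$-scheme corresponding to $G/H_i$, on which $\Gamma_k$ acts through a subgroup of $G$ containing $N$. Note also that $X/H\to A$ is \'etale whenever $H\supset N$, being a quotient of the $G/N$-torsor $X/N$.

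If $Y_i\to A$ is ramified, then $H_i$ does not contain $N$. Since $N$ is normal, no conjugate of $H_i$ contains it either. So $N$ fixes no point of $G/H_i$, and $Y_{i,c}(k)=\emptyset$. As $C$ is Zariski-dense, this proves Theorem \ref{thm:ramified}.

If $Y_i\to A$ has no non-trivial \'etale subcovers, then its \'etale subcover $X/NH_i$ is trivial, that is, $NH_i=G$. So $N$ is transitive on $G/H_i$, and $Y_{i,c}$ is integral. This proves Theorem \ref{thm:integral}.
\end{proof}

\end{document}
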